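# The condensation threshold of asymmetric scalar dark matter at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a weakly self-interacting Bose gas with a conserved charge carries a Bose-Einstein condensate in an expanding universe. We obtain the chemical potential, charge density and entropy density on the critical line through second order in the quartic coupling $\lambda$, for any ratio of mass to temperature, including the non-perturbative effect of critical fluctuations. The known non-relativistic and ultra-relativistic results follow as limits. For an isolated gas the critical charge per unit entropy has exactly one minimum, $0.155\sqrt\lambda$, at $T\simeq13.8\,m/\lambda$. Above this temperature it grows only through the running of the coupling, so the condensate extends to temperatures exponentially higher than first-order perturbation theory suggests. If the gas once shared the temperature of the Standard Model, a condensate at present requires $m<30$ eV.

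## I. Introduction

Dark matter (DM) made of bosons with a conserved charge can form a Bose-Einstein condensate (BEc), even while it is relativistic [1]. The cosmology of this possibility has been examined by several groups [2–4]. The minimal model contains one complex scalar,

$$\mathcal L=|\partial\chi|^2-\bar m^2|\chi|^2-\tfrac12\lambda|\chi|^4+\epsilon|\chi|^2|\phi|^2+\mathcal L_{\rm sm},\tag{1}$$

where $\phi$ is the Standard Model (SM) doublet. We write $m$ for the pole mass and $x=m/T$. Adiabatic expansion conserves the ratio $Y=q/s$ of the charge and entropy densities. The presence of a BEc is therefore decided by the value $Y_c(T)$ of this ratio on the critical line.

HajiSadeghi, Smolenski and Wudka [4] calculated this threshold to first order in $\lambda$. At high temperature their leading terms are

$$Y_c\simeq\frac{15}{4\pi^2}\left(x+\frac{\lambda}{12x}\right),\tag{2}$$

which has a minimum at $x=\sqrt{\lambda/12}$ and diverges as $T\to\infty$. They left open whether the divergence survives at higher orders. They also found that a BEc at present requires $m<88$ eV.

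Perturbation theory fails at the transition because of infrared divergences. The remedy, due to Baym et al. [5], is to match the gas onto the three-dimensional $O(2)$ model, whose critical constants are known from the lattice [6]. This has been done through second order for $T\ll m$ [7, 8]. It has been done through next-to-leading order for $T\gg m$ [9, 10], where the leading behavior $q_c\propto\sqrt\lambda\,T^3$ was already known [2]. For general $m/T$ there is a numerical solution of the two-loop $\Phi$-derivable approximation [11], which does not contain the lattice constants. There is also a recent three-loop pressure [12], which extends Ref. [13] to nonzero chemical potential but applies only in the normal phase, away from the transition. To our knowledge the critical line has not been obtained to second order between the two limits, although a cosmological trajectory crosses this whole range.

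Here we carry out that calculation, using the matching strategy of Ref. [8] and the thermal decomposition of Refs. [12, 13]. As in Ref. [4], we assume that the gas is in internal equilibrium and neglect $\epsilon$ in its thermodynamics. When the Higgs is thermally populated this requires $|\epsilon|\ll\lambda^2$.

Section II gives the critical line. Section III uses it to classify the possible cosmological histories and to bound the mass, and section IV contains our conclusions. The matching calculation, its limits and an entropy inequality are in the appendices.

## II. The critical line of the Bose gas

We take $\mu>0$ and set $y=\mu/T$. Unless stated otherwise, $\lambda$ is the $\overline{\rm MS}$ coupling at the scale $\mu$. The natural reference system is an ideal gas whose mass equals the chemical potential:

$$E=\sqrt{p^2+\mu^2},\qquad n_\pm=\frac1{e^{(E\mp\mu)/T}-1},\qquad F_\pm=n_+\pm n_-.\tag{3}$$

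Its charge and entropy densities are denoted by $q_0(\mu,T)$ and $s_0(\mu,T)$.

Near the transition the static mode $\chi=\sqrt{T/2}\,(\varphi_1+i\varphi_2)$ has the action

$$\int d^3x\left[\tfrac12(\nabla\varphi)^2+\tfrac12r\varphi^2+\frac u{4!}(\varphi^2)^2\right],\qquad u=3\lambda T+O(\lambda^2).\tag{4}$$

Our only non-perturbative inputs are two properties of this theory at its critical point, in the $\overline{\rm MS}$ scheme [6]:

$$\kappa=\frac{\langle\varphi^2\rangle}u=-0.001198(17),\qquad \mathcal R=\frac{r(u/3)}{u^2}=0.001920(2).\tag{5}$$

The argument of $r$ is the three-dimensional renormalization scale. A recent analysis [14] lowers $\mathcal R$ by about 1%, so we keep both constants explicit.

The remaining modes enter through the one-loop integrals

$$I=\int_\mu^\infty\frac{dE}{4\pi^2}\,pF_+,\quad b_+=\int_0^\infty\frac{dp}{8\pi^2}\left(\frac{F_+}E-\frac{2T}{p^2}\right),\quad b_-=\int_0^\infty\frac{dp}{8\pi^2}\left(\frac{F_-}\mu-\frac{2T}{p^2}\right),\quad b_0=\frac1{8\pi^2},\tag{6}$$

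and through the two-loop function

$$\begin{aligned}\mathcal S=\lim_{\Lambda\to0}\bigg\{&9\mathcal RT^2+\frac{T^2}{8\pi^2}\left(\ln\frac{\sqrt2\,\Lambda}{\lambda T}-\frac12\right)+\int\frac{dE}{32\pi^4}\Big[(6p-3\alpha E)F_+-\alpha\mu F_-\Big]\\&+\int_{p>\Lambda}\!dE\int\frac{dE'}{64\pi^4}\left[3F_+F_+'\ln\left|\frac{p+p'}{p-p'}\right|+F_-F_-'\ln\left|\frac{v+v'}{v-v'}\right|\right]\bigg\},\end{aligned}\tag{7}$$

where $v=p/E=\tanh\alpha$.

At three loops we need one more function, which we first define for a mass $M>\mu$. Let

$$\int_pf(p)=\int\frac{d^3p}{(2\pi)^32E}\,[\,n_+f(p)+n_-f(-p)\,],$$

with the four-momentum $p$ on the shell of mass $M$. The principal-value propagator and the renormalized vacuum bubble are

$$D(k)=\frac1{M^2-k^2},\qquad B(k)=-\int_0^1\frac{dt}{16\pi^2}\ln\left|1-t(1-t)\frac{k^2}{M^2}\right|,$$

and the function is

$$\mathcal W=\int_p\int_{p'}\big[B(p+p')+2B(p-p')\big]+2\int_p\int_{p'}\int_{p''}D(p+p'-p'').\tag{8}$$

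Its angular integrals can be found in Ref. [12]. As $\xi=\sqrt{M^2-\mu^2}\to0$, the derivatives at fixed $M$ behave as

$$\partial_T\mathcal W\to\mathcal W_T,\qquad\partial_\mu\mathcal W=\frac{A_1\ln\xi+A_2}\xi+\mathcal W_\mu+o(1),\tag{9}$$

which defines $\mathcal W_T$ and $\mathcal W_\mu$.

We show in appendix A that the critical line is

$$\mu^2-m^2+\frac\lambda{8\pi^2}\left(\mu^2-m^2-m^2\ln\frac{\mu^2}{m^2}\right)=2\lambda I-\lambda^2\mathcal S,\tag{10}$$

and that on this line

$$q_c=q_0+3\kappa\lambda\mu T^2\big[1-\lambda(b_0+5b_++3b_-)\big]+\lambda^2\left[\mathcal W_\mu-2\mu b_-\mathcal S+\frac{\mu T^2}{8\pi^2}(b_0+3b_++b_-)\right],\tag{11}$$

$$s_c=s_0+\lambda^2\left[\mathcal W_T-(\mathcal S+3\kappa T^2)\,\partial_TI\right].\tag{12}$$

Equations (10)–(12) are our main result, and they hold for all $m/T$. Up to logarithms, the relative error is $O(\lambda^2)$ in $\mu^2-m^2$, and $O(\lambda^3)$ in $q_c$ and $s_c$ at given $\mu$. Appendix B shows that they reproduce the results of Refs. [7, 8] for $T\ll m$ and of Ref. [10] for $T\gg m$, including the non-logarithmic constants.

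## III. The condensate in an expanding universe

Consider first a gas that is decoupled from the SM. Because the pressure is strictly convex and the transition is continuous, equilibrium states are labeled by $(s,q)$. Both $T$ and $\mu$ increase along the critical line, and hence so does $s_c$. The line is therefore a graph over the $s$ axis, and the condensed phase lies above it.

Expansion moves the gas toward the origin along the ray $q=Ys$. It follows that the gas is condensed precisely when $Y$ exceeds the value of $Y_c=q_c/s_c$ at the same entropy density. Transitions occur at the roots of $Y_c(T)=Y$.

### A. The threshold at low and intermediate temperatures

From Eqs. (11) and (12),

$$Y_c=Y_0(y)\left[1+\frac{3\kappa\lambda\mu T^2}{q_0}+O(\lambda^2\ln\lambda)\right],\qquad Y_0=\frac{q_0}{s_0}.\tag{13}$$

We first show that $Y_0$ is strictly increasing. Set $T=1$ and let $\varepsilon=E\mp\mu$. The number of particle or antiparticle modes per unit volume below $\varepsilon$ is $N_\pm=[\varepsilon(\varepsilon\pm2y)]^{3/2}/6\pi^2$, with $N_-=0$ for $\varepsilon<2y$. Integration by parts gives

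$$q_0=\int d\varepsilon\,w\,(N_+-N_-),\qquad s_0=\int d\varepsilon\,\varepsilon w\,(N_++N_-),\qquad w=\frac1{4\sinh^2(\varepsilon/2)}.$$

Thus $Y_0=\langle1-\varrho\rangle/\langle\varepsilon(1+\varrho)\rangle$, where $\varrho=N_-/N_+$ and the averages have weight $wN_+$. For any function $f$,

$$\frac{d\langle f\rangle}{dy}=\langle\partial_yf\rangle+{\rm Cov}\left(f,\frac3{\varepsilon+2y}\right).\tag{14}$$

The ratio $\varrho$ is non-decreasing in $\varepsilon$ and non-increasing in $y$. Two functions of opposite monotonicity have negative covariance. The numerator of $Y_0$ therefore increases with $y$ while the denominator decreases, so $Y_0'>0$.

For $y\gg1$, Eq. (13) becomes

$$Y_c=Y_\infty\left[1-\frac{1.242}y-\frac{0.0217\,\lambda}{\sqrt y}+\cdots\right],\qquad Y_\infty=\frac{2\zeta(3/2)}{5\zeta(5/2)}=0.779.\tag{15}$$

Relativistic corrections and critical fluctuations both lower the threshold as $T$ increases.

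### B. The minimum of the threshold

For $y\ll1$, let $\lambda_T$ and $m_T$ be the $\overline{\rm MS}$ parameters at the scale $\bar T=4\pi e^{-\gamma}T$. Equation (10) reduces to (appendix B)

$$\mu^2\left(1+\frac{\lambda_T}{4\pi^2}\right)=m_T^2+\frac{\lambda_TT^2}6\left[1+\frac{3\lambda_T}{4\pi^2}(\ln\lambda_T-c_0)\right],\tag{16}$$

$$c_0=72\pi^2\mathcal R+\tfrac12\ln8\pi+\frac{\zeta'(2)}{2\zeta(2)}-\gamma=2.11.$$

In the same limit $q_0=\frac13yT^3(1+y^2/4\pi^2)$ and $s_0=\frac{4\pi^2}{45}T^3(1+15y^2/8\pi^2)$. Then $Y_c=\frac{15}{4\pi^2}y\,(1-13y^2/8\pi^2+9\kappa\lambda)$, or

$$\left(\frac{4\pi^2}{15}Y_c\right)^2=\frac{m_T^2}{T^2}\big[1+O(x^2,\lambda_T)\big]+\frac{\lambda_T}6\left[1+\frac{3\lambda_T}{4\pi^2}(\ln\lambda_T-c_1)\right],\tag{17}$$

with $c_1=c_0+\frac{19}{18}-24\pi^2\kappa=3.45$.

This identifies the divergence in Eq. (2). That expression consists of the first two terms of $\sqrt{x^2+\lambda/6}$ expanded in $\lambda/x^2$, and its minimum lies outside the domain of convergence of the expansion.

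A true minimum exists nonetheless, because the coupling runs [15]:

$$\frac{d\lambda_T}{d\ln T}=\frac{10\lambda_T^2}{16\pi^2}-\frac{60\lambda_T^3}{(16\pi^2)^2}+\cdots.\tag{18}$$

To see that it is unique, fix a small $y_0$ and a large $y_1$, and take $\lambda$ sufficiently small.

- For $y>y_1$, $Y_c$ decreases with $T$ by Eq. (15).
- For $y_0\le y\le y_1$, $Y_c$ and its derivative differ from those of $Y_0(x)$ by $O(\lambda)$. So $Y_c$ decreases here too.
- For $y<y_0$, the derivative of Eq. (17) with respect to $\ln T$ is $-2m_T^2/T^2+5\lambda_T^2/48\pi^2$, with small relative corrections to each term. The ratio of the two terms falls as $T^{-2}$, up to logarithms, so the derivative changes sign exactly once.

Let $\lambda_m$ be the coupling at the scale $m$. The zero of the derivative is at

$$T_*=\pi\sqrt{\frac{96}5}\;\frac m{\lambda_m}\big[1+O(\lambda\ln\lambda)\big]\simeq13.8\,\frac m{\lambda_m}.\tag{19}$$

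Inserting this and $\lambda_T=\lambda_m[1+(5\lambda_m/8\pi^2)\ln(\bar T/m)]$ into Eq. (17) gives

$$Y_{\min}=\frac{15}{4\pi^2}\sqrt{\frac{\lambda_m}6}\left[1+\frac{\lambda_m}{16\pi^2}(\ln\lambda_m+c_2)+O(\lambda^2\ln^2\lambda)\right],\tag{20}$$

where $c_2=5\ln(4\pi^2e^{-\gamma}\sqrt{96/5})+\frac52-6c_1\simeq4.7$. The minimum is lower than that of Eq. (2) by a factor $\sqrt2$, and it occurs at $T\sim m/\lambda$ instead of $m/\sqrt\lambda$.

### C. Conditions for a BEc at early times

Within the range where $\lambda_T$ is perturbative, the possible histories are as follows.

1. If $Y<Y_{\min}$, the gas never condenses.
2. If $Y_{\min}<Y<Y_\infty$, it is condensed during a single interval $T_-<T<T_+$, with $T_-<T_*<T_+$. The upper end may lie beyond the perturbative range.
3. If $Y>Y_\infty$, it is condensed throughout.

In the second case define $\ell=32\pi^4Y^2/75$, and suppose that $\ell$ is small and not close to $\lambda_m$. Equation (17) gives $T_-\simeq m\sqrt{6/(\ell-\lambda_m)}$. At $T_+$ the mass is negligible, and the same equation gives

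$$\frac1{\lambda_T}=\frac1\ell+\frac3{4\pi^2}(\ln\ell-c_1).$$

The solution of Eq. (18) is $\ln(\bar T/m)=\frac{8\pi^2}5(\lambda_m^{-1}-\lambda_T^{-1})+\frac35\ln(\lambda_T/\lambda_m)$. Therefore

$$T_+\simeq\frac{e^{\gamma+6c_1/5}}{4\pi}\,\frac m{(\lambda_m\ell)^{3/5}}\exp\left[\frac{8\pi^2}5\left(\frac1{\lambda_m}-\frac1\ell\right)\right].\tag{21}$$

The numerical prefactor is about 9, and it depends on both lattice constants. For $\lambda_m=Y=0.1$, Eq. (2) would end the condensed phase at $T\simeq27\,m$. Equation (21) gives $T_+\sim10^{54}\,m$, so in this example the condensate is present from reheating down to $T_-\simeq4m$.

When the gas is in thermal contact with the SM, the conserved ratio is $q/(s+s_{\rm sm})$, with $s_{\rm sm}=2\pi^2g_{\star s}T^3/45$. The ray argument applies with the total entropy, and the threshold is $q_c/(s_c+s_{\rm sm})$. For $y\ll1$ it equals

$$\frac{15}{2\pi^2(g_{\star s}+2)}\sqrt{x^2+\lambda_T/6}\tag{22}$$

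at leading order. Again there is no power-law growth. For $T\gg T_*$ this threshold rises only where $5\lambda_T/16\pi^2>d\ln(g_{\star s}+2)/d\ln T$.

### D. Conditions for a BEc today

Suppose the gas constitutes all of the DM. It is then non-relativistic today, and the measured density [16] fixes $mq/s_{\rm sm}=0.437$ eV. The condition $Y>Y_\infty$ becomes

$$m<0.56\ {\rm eV}\times\frac{s_{\rm sm}}s.\tag{23}$$

A sufficiently cold gas satisfies this for any mass. In particular, we do not recover the pico-eV restriction that Ref. [4] inferred from structure formation. The two inequalities imposed there are both lower bounds on the present value of $x$, and they can be met together for any $m$.

A bound does follow if the gas decoupled from the SM at a common temperature $T_d$. By the classification above, a gas that is condensed today was condensed at $T_d$. Appendix C shows that, at leading order in the loop expansion and for any condensate density,

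$$s\ge\frac{4\pi^2}{45}T^3.\tag{24}$$

Hence $s_{\rm sm}/s\le g_{\star s}(T_d)/2$, and this ratio is conserved afterwards. With $g_{\star s}\le106.75$,

$$m<0.28\,g_{\star s}(T_d)\ {\rm eV}\le30\ {\rm eV}.\tag{25}$$

The coefficient cannot be lowered, since Eq. (24) is saturated for $T_d\gg m$ and $\lambda\to0$. Bounds of this kind are known for collisionless relics [17]. Equation (25) allows for an interaction energy of any size in the condensate, and it replaces the 88 eV of Ref. [4].

## IV. Comments and conclusions

Equations (10)–(12) give the critical line of the relativistic Bose gas through second order at every temperature. They show that the high-temperature divergence of the first-order threshold is an artifact of the expansion. The threshold of an isolated gas falls from $0.779$ to the minimum in Eq. (20), and then rises with the running coupling. This fixes which values of the asymmetry lead to a condensate and how long it lasts.

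Our results are weak-coupling expansions that take the lattice constants as input. We have reduced $\mathcal S$ and $\mathcal W$ to quadratures but have not tabulated them at intermediate $m/T$; the conclusions of section III do not require such values. We have also assumed chemical equilibrium between particles and antiparticles. For very small $\lambda$ the reactions that change their total number can be slower than the expansion. The gas then has two conserved numbers, and section III does not apply.

## Appendix A: Matching to the static theory

We use the propagator $G(P)=[(\omega_n+i\mu)^2+p^2+M^2]^{-1}$ with $M^2=\mu^2+\xi^2$, and treat $\Delta=\bar m^2-M^2$ as an $O(\lambda)$ vertex. The renormalization scale is $M$, and derivatives with respect to $\mu$ and $T$ are taken at fixed $M$.

For small $\xi$ each diagram separates into two parts. The hard part has an expansion in powers of $\xi^2$, and we denote its value at $\xi=0$ by a subscript $h$. The rest comes from static lines with momenta of order $\xi$, and is reproduced by the theory (4). The hard parts determine $r$, $u$ and a field-independent pressure $P_h$. Field renormalization starts at $O(\lambda^2)$ and, like the operators omitted from Eq. (4), does not contribute at our order [8].

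### 1. One loop

Write $G^2$ and $G\bar G$ for the sum-integrals of $G(P)^2$ and $G(P)G(-P)$, and let $I=\int_p1$. The frequency sums give

$$G^2=\int\frac{dp}{8\pi^2}\frac{F_+}E,\qquad G\bar G=B(2\mu,\mathbf 0)+\int\frac{dp}{8\pi^2}\left(\frac{F_+}E+\frac{F_-}\mu\right)\frac{p^2}{p^2+\xi^2},\qquad\partial_\mu I=\int\frac{dp}{4\pi^2}F_-.$$

The static terms are obtained by replacing $F_+/E$ and $F_-/\mu$ with $2T/(p^2+\xi^2)$. Subtracting them and letting $\xi\to0$,

$$(G^2)_h=b_+,\qquad(G\bar G)_h=b_0+b_++b_-,\qquad(\partial_\mu I)_h=2\mu b_-.\tag{A1}$$

The one-loop vertex is $2\lambda[1-\lambda(G\bar G+4G^2)]$, and the one-loop self-energy is $2\lambda(I_{\rm vac}+I)$, with $I_{\rm vac}$ the vacuum tadpole. Therefore

$$u=3\lambda T[1-\lambda(b_0+5b_++b_-)],\qquad\partial_\mu r=-2\mu(1-2\lambda b_-),\qquad\partial_Tr=2\lambda\,\partial_TI.\tag{A2}$$

### 2. The critical chemical potential

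Through two loops,

$$r=\bar m^2-\mu^2+2\lambda(I_{\rm vac}+I)-2\lambda^2S_h,\tag{A3}$$

where $S$ is the sunset integral at the external momentum $k=(\mu,\mathbf0)$. The tadpole with a mass insertion is proportional to $\lambda[\Delta+2\lambda(I_{\rm vac}+I)]$, which is $O(\lambda^3)$ on the critical line.

Ordering the sunset by the number of occupation factors gives $S=S_0+S_1+S_2$, with

$$S_1=\int_p[B(k+p)+2B(k-p)],\qquad S_2=\int_p\int_{p'}[D(p+p'-k)+2D(k+p'-p)].\tag{A4}$$

The full integrand is regular where an energy denominator vanishes, so principal values can be taken term by term.

At $\xi=0$ put $E=\mu\cosh\alpha$ and $t=\tanh(\alpha/2)$. Then $16\pi^2B(k\pm p)=2-\alpha t^{\pm1}$. Since $pt^{\pm1}=E\mp\mu$, we find that $2S_1$ is the single integral in Eq. (7).

For signs $\sigma,\sigma'$ we have

$$(k+\sigma p+\sigma'p')^2-\mu^2=2\mu^2\big[(1+\sigma\cosh\alpha)(1+\sigma'\cosh\alpha')-\sigma\sigma'\sinh\alpha\sinh\alpha'\cos\theta\big].$$

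The angular average of $D$ is then $-L_c/4pp'$ for equal signs and $L_s/4pp'$ for opposite signs, where

$$L_c=\ln\frac{1+tt'}{1-tt'},\qquad L_s=\ln\left|\frac{t+t'}{t-t'}\right|.$$

It follows that

$$S_2=\int\frac{dE\,dE'}{64\pi^4}\Big[(n_+n_+'+n_-n_-')(2L_s-L_c)+(n_+n_-'+n_-n_+')(L_s-2L_c)\Big].\tag{A5}$$

The identities $L_s-L_c=\ln|(p+p')/(p-p')|$ and $L_s+L_c=\ln|(v+v')/(v-v')|$ turn $2S_2$ into the double integral in Eq. (7).

This integral diverges logarithmically when both particles are soft. We therefore use it only for $p>\Lambda$, with $\xi\ll\Lambda\ll\mu,T$, and keep $\xi$ for $p<\Lambda$. In that region $n_+\simeq2\mu T/(p^2+\xi^2)$, and the two denominators in Eq. (A4) become $2\mathbf p\cdot\mathbf p'-\xi^2$ and $2p^2-2\mathbf p\cdot\mathbf p'+\xi^2$. We average over angles and use

$$\int_0^\infty\frac{p'dp'}{p'^2+1}\ln\left|\frac{p'+a}{p'-a}\right|=\pi\arctan a.$$

In units of $\xi$ for the integration variable, the result is

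$$S_2^{<}=\frac{T^2}{16\pi^3}\int_0^{\Lambda/\xi}\frac{p\,dp}{p^2+1}\left[2\arctan\left(p+\frac1{2p}\right)-\arctan\frac1{2p}\right]=\frac{T^2}{16\pi^2}\ln\frac{\sqrt2\,\Lambda}{3\xi}.\tag{A6}$$

The last step follows from

$$\arctan\left(p+\frac1{2p}\right)=\frac\pi2-\arctan\frac{\sqrt3+1}{2p}+\arctan\frac{\sqrt3-1}{2p},\qquad\int_0^\infty\frac{p\,dp}{p^2+1}\arctan\frac cp=\frac\pi2\ln(1+c).$$

To obtain $S_h$ we subtract the sunset of the static theory, $(T^2/16\pi^2)[\ln(\Lambda_3/3\xi)+\frac12]$ at the scale $\Lambda_3$ [18]. The regulator $\xi$ cancels. Choosing $\Lambda_3=\lambda T$ and setting $r=9\mathcal R\lambda^2T^2$ as required by Eq. (5), we find

$$\bar m^2-\mu^2+2\lambda(I_{\rm vac}+I)-2\lambda^2S_0=\lambda^2\mathcal S.\tag{A7}$$

It remains to eliminate $\bar m$. The combination $f(M^2)=M^2-2\lambda I_{\rm vac}+2\lambda^2S_0$ is the $\overline{\rm MS}$ squared mass that would give a pole mass $M$, so $\bar m^2=f(m^2)$. At the fixed scale $\mu$,

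$$f(M^2)=M^2\left[1-\frac\lambda{8\pi^2}\left(\ln\frac{M^2}{\mu^2}-1\right)+O(\lambda^2)\right].$$

Equation (A7) reads $f(\mu^2)-f(m^2)=2\lambda I-\lambda^2\mathcal S$, which is Eq. (10). The $O(\lambda^2)$ part of $f$ contributes only $O(\lambda^2)(\mu^2-m^2)$ to this difference.

### 3. The charge and entropy densities

For $X=\mu$ or $T$, the static theory gives

$$\partial_XP=\partial_XP_h-\tfrac12T\kappa u\,\partial_Xr+O(\lambda^3).\tag{A8}$$

The omitted terms involve the critical free energy, of order $u^3$, and $\langle(\varphi^2)^2\rangle\,\partial_Xu$, where $\langle(\varphi^2)^2\rangle$ is of order $u^2$.

With $J=I_{\rm vac}+I$, the perturbative pressure is

$$P=P_0-\Delta J-\lambda J^2+\tfrac12G^2(\Delta+2\lambda J)^2+\tfrac12\lambda^2\mathcal B.$$

The renormalized basketball diagram decomposes as $\mathcal B=\mathcal B_{\rm vac}+4S_0I+2\mathcal W$ [12, 13]. By Eq. (A7), $\Delta+2\lambda J=\lambda^2(\mathcal S+2S_0)$ on the critical line. The fourth term of $P$ therefore does not contribute to the derivative, and $S_0$ cancels:

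$$\partial_XP_h=\big[\partial_XP_0-\lambda^2\mathcal S\,\partial_XI+\lambda^2\partial_X\mathcal W\big]_h.\tag{A9}$$

Finally we relate the hard part of $\mathcal W$ to Eq. (9), by counting soft lines.

- One soft line gives odd powers of $\xi$.
- Three soft lines force the fourth to be soft, which gives $\xi\ln\xi$ and $\xi$.
- Two soft lines each give $-T\xi/4\pi$ and leave a hard bubble. Of the six pairs, two leave $G\bar G$ and four leave $G^2$.

Hence

$$\mathcal W=\mathcal W_{\rm hard}+\xi(a_1\ln\xi+a_2)+\frac{T^2\xi^2}{16\pi^2}(b_0+3b_++b_-)+O(\xi^3\ln\xi).$$

Since $\partial_\mu\xi=-\mu/\xi$, this establishes Eq. (9) and gives

$$(\partial_T\mathcal W)_h=\mathcal W_T,\qquad(\partial_\mu\mathcal W)_h=\mathcal W_\mu+\frac{\mu T^2}{8\pi^2}(b_0+3b_++b_-).\tag{A10}$$

Substituting Eqs. (A1), (A2), (A9) and (A10) into Eq. (A8) yields Eqs. (11) and (12).

The error estimates are uniform in $y$. The nonstatic modes have squared masses $\omega_n^2+2i\mu\omega_n$, of modulus at least $4\pi^2T^2$, so their loops are controlled by $\lambda$ for every $y$. At a fixed renormalization scale the hard parts are also analytic and even in $\mu$ near $\mu=0$, so no inverse powers of $y$ appear.

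## Appendix B: Limiting cases

### 1. The ultra-relativistic limit

Set $T=1$ and $z_2=\zeta'(2)/\zeta(2)$. The standard high-temperature expansion [1] gives

$$I=\frac1{12}-\frac{y^2}{16\pi^2}\left(2\ln\frac\mu{\bar T}+1\right).$$

The single integral in Eq. (7) tends to $[1+\ln(y/2)+\gamma-z_2]/32\pi^2$.

In the velocity term, $F_-dE\to2\,dv/(v\sqrt{1-v^2})$. The integral

$$\int_0^1\frac{dv'}{v'\sqrt{1-v'^2}}\ln\left|\frac{v+v'}{v-v'}\right|$$

has zero derivative for $0<v<1$, and tends to $\pi^2/2$ as $v\to0$. The velocity term is therefore $\ln(2y/\Lambda)/32\pi^2$.

In the momentum term, $F_+dE\to2n(p)\,dp$, with $n(p)=1/(e^p-1)$. We use

$$\ln\left|\frac{p+p'}{p-p'}\right|=2\int_0^\infty\frac{d\rho}\rho\sin p\rho\,\sin p'\rho,\qquad\int_0^\infty dp\,n\sin p\rho=\frac\pi2\,h(\pi\rho),$$

where $h(\rho)=\coth\rho-1/\rho$. From $h^2=1-h'-2h/\rho$ and the partial fractions of $h$, the Mellin transform of $h^2$ is

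$$\int_0^\infty d\rho\,\rho^{\nu-1}h^2=\frac{(\nu-3)\pi^{\nu-1}\zeta(2-\nu)}{\sin(\pi\nu/2)}=-\frac1\nu+\frac13-\ln\pi+z_2+O(\nu).$$

Imposing the cutoff on $p$ replaces the pole by $\ln(\pi/\Lambda)-\gamma$. The momentum term is then $3(\frac13+z_2-\gamma-\ln\Lambda)/32\pi^2$.

Adding the pieces,

$$\mathcal S=9\mathcal R+\frac1{16\pi^2}\left(\ln\frac{2y}{\lambda^2}+z_2-\gamma\right).$$

In Eq. (10) the logarithms of $y$ combine into the running of $\lambda$ and $\bar m$ from $\mu$ to $\bar T$, which gives Eq. (16). For $m=0$ this agrees with Eq. (51) of Ref. [10] for one complex field. Through $O(\lambda)$, Eq. (11) agrees with Eq. (57) of that paper.

### 2. The non-relativistic limit

Let $L=\sqrt{2\pi/mT}$ and $\zeta=\zeta(1/2)$. The terms containing $B$ and $b_0$ either cancel or convert $\lambda$ into the scattering length $a=\lambda(1-\lambda b_0)/16\pi m$. We omit them below. Then $b_\pm=\zeta/8\pi mL$.

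For the double integral in Eq. (7) it is convenient to regulate with a fugacity $z=e^{-\xi^2/2mT}$ in the occupation numbers alone. This gives $S_2=(T^2/32\pi^3)\int_0^zdt\,{\rm Li}_{1/2}^2(t)/t$, and changes the logarithm in Eq. (A6) to $\ln(\Lambda/2\xi)$. Hence

$$\mathcal S=9\mathcal RT^2-\frac{T^2}{8\pi^2}\left[\ln\frac{32\pi^2a}L+\frac12-\frac12\ln32\pi-2K_1\right],$$

where $K_1$, and $K_2$ below, are the constants defined in Eqs. (3.30) and (3.31) of Ref. [8]. This reproduces the critical chemical potential of Ref. [7].

The triple integral in Eq. (8) becomes the Huang–Yang–Luttinger sum [19],

$$\mathcal W=\frac{T^2}{64\pi^3mL^3}\sum_{i,j,k\ge1}\frac{z^{i+j+k}}{\sqrt{ijk}\,(i+k)(j+k)}.$$

Differentiating with respect to $\mu$ produces a factor $i+j+k=(i+k)+(j+k)-k$. The resulting sums are those that define $K_1$ and $K_2$, and the constant term is

$$\lambda^2\mathcal W_\mu=\frac{32\pi a^2}{L^5}\left[\frac{\sqrt\pi}2-K_2+(2K_1+\ln2-2)\zeta-\frac{\ln2}{2\sqrt\pi}\zeta^2\right].$$

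The last term of Eq. (11) cancels the $-2\zeta$, leaving Eq. (3.29) of Ref. [8]. Altogether,

$$\begin{aligned}q_cL^3=\zeta(3/2)+192\pi^3\kappa\frac aL+32\pi\frac{a^2}{L^2}\bigg\{&\frac{\sqrt\pi}2-K_2-\frac{\ln2}{2\sqrt\pi}\zeta^2\\&+\zeta\left[\ln\frac aL+\frac{1+\ln128\pi^3}2-72\pi^2\mathcal R-96\pi^2\kappa\right]\bigg\},\end{aligned}$$

which is the second-order critical density obtained there.

## Appendix C: Entropy of the condensed gas

At leading order the excitations of the condensate satisfy [1]

$$(\omega^2-p^2)(\omega^2-p^2-A)=4\mu^2\omega^2,\qquad A=2\lambda|\langle\chi\rangle|^2.$$

The field equation equates $\mu^2$ to $A/2$ plus a positive thermally corrected squared mass, so $0\le A\le2\mu^2$. The two branches are

$$p_\pm^2=\omega^2-\frac A2\pm\sqrt{\frac{A^2}4+4\mu^2\omega^2}.$$

The number of modes per unit volume below $\omega$ is $(p_+^3+p_-^3)/6\pi^2$, where $p_-$ is omitted if it is imaginary. As in section III A, the entropy is an integral of this number with a positive weight. Equation (24) therefore follows if $p_+^3+p_-^3\ge2\omega^3$.

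Both $p_\pm^2$ are non-increasing in $A$, so it suffices to take $A=2\mu^2$. With $\eta=\sqrt{1+4\omega^2/\mu^2}$,

$$\frac{p_\pm^2}{\omega^2}=\frac{\eta\pm5}{\eta\pm1}.$$

For $\eta\le5$ we have $p_+^3/\omega^3\ge(5/3)^{3/2}>2$. For $\eta>5$ put $t=8/(\eta^2-1)<1/3$. The two ratios then have sum $2-t$ and product $1-3t$, so

$$\left(\frac{p_+^3+p_-^3}{\omega^3}\right)^2=2+9t-3t^2-t^3+2(1-3t)^{3/2}\ge4+\frac{15}4t^2-t^3>4.$$

Here we used $(1-3t)^{3/2}\ge1-\frac92t+\frac{27}8t^2$. This proves Eq. (24).

## References

[1] H. E. Haber and H. A. Weldon, Phys. Rev. Lett. 46, 1497 (1981); Phys. Rev. D 25, 502 (1982); J. I. Kapusta, Phys. Rev. D 24, 426 (1981).

[2] J. Bernstein and S. Dodelson, Phys. Rev. Lett. 66, 683 (1991); K. Benson, J. Bernstein and S. Dodelson, Phys. Rev. D 44, 2480 (1991).

[3] G. Mangano, G. Miele, S. Pastor and M. Peloso, hep-ph/0102080; L. A. Ureña-López, arXiv:0806.3093; A. Aguirre and A. Diez-Tejedor, arXiv:1502.07354.

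[4] S. HajiSadeghi, S. Smolenski and J. Wudka, arXiv:1709.00436.

[5] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë and D. Vautherin, Phys. Rev. Lett. 83, 1703 (1999).

[6] P. Arnold and G. D. Moore, cond-mat/0103227.

[7] P. Arnold and B. Tomášik, cond-mat/0105147.

[8] P. Arnold, G. D. Moore and B. Tomášik, cond-mat/0107124.

[9] D. J. Bedingham and T. S. Evans, hep-ph/0011286; P. Arnold and S. Tkachenko, "Phase transition temperature of relativistic $\phi^4$ theory" (2001).

[10] J. O. Andersen, hep-ph/0501094.

[11] G. Markó, U. Reinosa and Zs. Szép, arXiv:1410.6998.

[12] M. C. Ferreira, L. G. Câmara and R. O. Ramos, arXiv:2612.33275.

[13] J. O. Andersen, E. Braaten and M. Strickland, Phys. Rev. D 62, 045004 (2000).

[14] "Lattice corrections and the determination of critical couplings in two- and three-dimensional $\phi^4$ theories," arXiv:2612.50183.

[15] H. Kleinert and V. Schulte-Frolinde, *Critical Properties of $\phi^4$-Theories* (World Scientific, 2001).

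[16] Planck Collaboration, arXiv:1807.06209.

[17] J. Madsen, Phys. Rev. Lett. 69, 571 (1992); D. Boyanovsky, H. J. de Vega and N. G. Sanchez, arXiv:0710.5180.

[18] E. Braaten and A. Nieto, Phys. Rev. D 51, 6990 (1995).

[19] K. Huang, C. N. Yang and J. M. Luttinger, Phys. Rev. 105, 776 (1957).
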